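\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\RS}{\mathcal{RS}}
\newcommand{\PRS}{\mathcal{PRS}}
\newcommand{\SPRS}{\mathcal{SPRS}}
\newcommand{\G}{\mathcal G}
\newcommand{\rc}{\rho_{\mathrm{cr}}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\NV}{\mathrm{NV}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{A point-queue proof of existence\\ for priority-based traffic junctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the existence theorem of Delle Monache, Goatin and Piccoli for traffic flow at a junction. The Lax--Hopf formula replaces each road by a point queue, and a single inequality controls the resulting finite-dimensional system. Wave-front tracking is not needed. For the Priority Riemann Solver, the inequality follows from one lemma that requires no analysis of configurations. The lemma holds for any number of roads and also covers the solver with softer priorities.

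\noindent\textbf{AMS subject classifications}: 90B20, 35L65
\end{abstract}

\section{Introduction}

Scalar traffic models on networks are usually specified by a Riemann solver, a rule that resolves data which are constant on each road of a junction \cite{CGP05,HR95}. The Cauchy problem is then treated by wave-front tracking, and Garavello and Piccoli \cite{GP09} isolated three properties of a solver that make this method work.

Delle Monache, Goatin and Piccoli \cite{DGP} introduced the Priority Riemann Solver ($\PRS$), for which the third property fails. They proposed modified properties (P1)--(P3) and deduced existence from them \cite[Theorem 4.1]{DGP}. They then verified (P1)--(P3) for $\PRS$ with at most two incoming and two outgoing roads \cite[Proposition 4.2]{DGP}. The first step relies on \cite{GP09} for the construction and compactness of approximate solutions. The second examines eleven configurations, most with two subcases. The same strategy has since been used for second order models \cite{BBBP}.

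Here we prove both results from three observations.
\begin{itemize}
\item Seen from the junction, a road is a point queue whose arrival rate depends only on the initial datum and has bounded variation.
\item (P2) and (P3) combine into one Lyapunov inequality, called (L) below. It shows both that the queues undergo finitely many events and that their outflows are compact.
\item $\PRS$ maximizes a weighted sum of its sorted normalized fluxes, and the maximum is sharp. This gives (L) for all junctions, and (P2)--(P3) for at most two incoming roads.
\end{itemize}
From the theory of conservation laws we use only the classical results on the real line.

Describing roads by cumulative counts and queues is due to Newell \cite{Ne93} and Daganzo \cite{Da05}, and underlies the link transmission model. Its continuous formulations by Jin \cite{Jin} and by Han, Piccoli and Szeto \cite{HPS} are the closest to ours. They concern triangular fluxes, and existence in \cite{HPS} is obtained through \cite{GP09}. Bressan and Nguyen \cite{BNg} used the Lax formula to prove well-posedness for junctions with a buffer. The idea of charging every flux-increasing wave to the initial datum comes from \cite{DGP,GP09}. The one-parameter description of $\PRS$ and its Lipschitz continuity appear in Bressan and Nordli \cite{BNo}. Bottlenecks and sorted weighted sums are standard tools for max-min fairness \cite{BG92,Ya97}.

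One point about the statement needs care. A weak solution in \cite{DGP} must have density of bounded variation for a.e.\ time, but is not required to obey the solver. We prove that statement as printed, and we also construct a solution that obeys the solver. Its flux always has bounded variation. So does its density, if the flux function is smooth and uniformly concave or has a corner with nonzero slopes at its maximum. An example shows that some such restriction is necessary.

Section \ref{sec:basics} fixes the notation and Section \ref{sec:PRS} describes $\PRS$. Existence is proved in Section \ref{sec:ex} and extended to softer priorities in Section \ref{sec:SPRS}. Section \ref{sec:BV} deals with the variation of the density. The properties of $\PRS$ are verified in the Appendix.

\section{Basics}\label{sec:basics}

A junction $J$ has incoming roads $I_i=\,]-\infty,0]$, $1\le i\le n$, and outgoing roads $I_j=[0,+\infty[$, $n<j\le n+m$. The index $i$ is always incoming and $j$ always outgoing. On each road the density $\rho_l\in[0,1]$ solves
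\begin{equation}\label{eq:LWR}
\partial_t\rho_l+\partial_xf(\rho_l)=0,\qquad \rho_l(0,\cdot)=\rho_{l,0}.
\end{equation}
As in \cite{DGP}, we assume:
\begin{itemize}
\item[\bf(H)] $f$ is concave and $L$-Lipschitz on $[0,1]$, $f(0)=f(1)=0$, and $f$ attains its maximum $M$ at a single point $\rc\in\,]0,1[$.
\end{itemize}
We write $|\cdot|$ for the $\ell^1$ norm and compare vectors componentwise. $\TV$ and $\NV$ denote the essential total and negative variation. A function with values in $[0,M]$ satisfies $\TV\le2\NV+M$.

\begin{definition}
Functions $\rho_l\in C([0,+\infty[;L^1_{loc}(I_l))$ form a \emph{weak solution at $J$} if each is a Kru\v zkov entropy solution of \eqref{eq:LWR} inside its road and, for a.e.\ $t$, the traces at $J$ exist and
\[
\TV_f(t):=\sum_l\TV f(\rho_l(t,\cdot))<\infty,\qquad
\sum_if(\rho_i(t,0-))=\sum_jf(\rho_j(t,0+)).
\]
It is a \emph{BV weak solution} if also $\TV\rho_l(t,\cdot)<\infty$ for all $l$ and a.e.\ $t$.
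\end{definition}

BV weak solutions are the weak solutions of \cite{DGP}.

The substitution $u(t,x)=1-\rho_j(t,-x)$ turns an outgoing road into an incoming one with flux $f(1-u)$, which satisfies (H) with the same $L$ and $M$. It preserves entropy solutions and the flux through $J$. We therefore view every road as $]-\infty,0]$, and write $f$ and $\rc$ for the flux and critical density of the road at hand.

The \emph{demand} of a state $\rho$ is $f(\min\{\rho,\rc\})$. This is the quantity $\gamma_l^{max}$ of \cite{DGP}. A state is \emph{good} if its demand is $M$ and \emph{bad} otherwise. A state is determined by its flux and its demand.

A \emph{Riemann solver} is a map $\RS:(\rho_l)\mapsto(\bar\rho_l)$ of $[0,1]^{n+m}$ into itself that conserves the flux, satisfies $\RS\circ\RS=\RS$, and produces only waves leaving $J$. The last condition means that $\bar\rho_l$ is good if $\rho_l$ is good, and that for bad $\rho_l$ either $\bar\rho_l=\rho_l$, or $\bar\rho_l$ is good with $f(\bar\rho_l)<f(\rho_l)$. The first property of \cite{DGP,GP09} is:
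\begin{itemize}
\item[\bf(P1)] $\RS$ depends only on the vector $d\in[0,M]^{n+m}$ of demands.
\end{itemize}
Under (P1), let $q(d)$ be the vector of output fluxes and $\bar d$ the vector of output demands. Thus $\bar d_l=d_l$ if $q_l(d)=d_l$, and $\bar d_l=M$ otherwise. A solver with (P1) is the same thing as a map $q$ such that
\begin{equation}\label{eq:q}
0\le q(d)\le d,\qquad \sum_iq_i(d)=\sum_jq_j(d),\qquad q(\bar d)=q(d).
\end{equation}
Fixed points of $\RS$ are called \emph{equilibria}. We identify them with their demand vectors $e$, which are characterized by $q_l(e)=e_l$ whenever $e_l<M$.

The solver is \emph{continuous} if $q$ is continuous. It is \emph{invariant} \cite{LK05} if $q(d')=q(d)$ whenever $q(d)\le d'\le d$.

\begin{definition}
Let $\G=\{(d,q(e)):\ e\text{ is an equilibrium and }q(e)\le d\le e\}$. A weak solution \emph{obeys} $\RS$ if, for a.e.\ $t$, the demands $d(t)$ and fluxes $Q(t)$ of its traces satisfy $(d(t),Q(t))\in\overline\G$.
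\end{definition}

For a continuous invariant solver, $\overline\G$ lies in the graph of $q$. Obeying $\RS$ then means that the traces form an equilibrium for a.e.\ $t$.

Finally we recall the theory on the line. For $t\ge0$ and $x\in\R$ set
\[
c(t,x)=\max_{0\le r\le1}\{tf(r)-xr\}.
\]
This function is subadditive, positively homogeneous and nonincreasing in $x$. Moreover $c(t,0)=Mt$, $c(t,x)=|x|$ for $x\le-Lt$, and $c(t,x)=0$ for $x\ge Lt$.

\begin{theorem}[\cite{HRbook,KR02,Kr70,Lax57}]\label{th:line}
Let $N_0:\R\to\R$ be Lipschitz with $u_0=-N_0'\in[0,1]$, and let
\[
N(t,x)=\min_y\{N_0(y)+c(t,x-y)\}.
\]
Then $u=-\partial_xN\in C([0,+\infty[;L^1_{loc}(\R))$ is the entropy solution with datum $u_0$, and $\partial_tN=f(u)$ a.e. The solution depends monotonically on $u_0$, and
\[
\TV u(t)\le\TV u_0,\qquad \|u(t)-u_0\|_{L^1}\le Lt\,\TV u_0 .
\]
Any two entropy solutions on an open set satisfy Kato's inequality there:
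\[
\partial_t|u-v|+\partial_x\big[\sgn(u-v)(f(u)-f(v))\big]\le0 .
\]
\end{theorem}

The formula for $N$ is often stated for smooth uniformly concave $f$. It extends to (H) by approximating $f$ and $u_0$, since the variation bound and $L^1$ contraction give strong convergence.

\section{The Priority Riemann Solver}\label{sec:PRS}

Fix priorities $p_i>0$ with $\sum_ip_i=1$, and a distribution matrix $A=(a_{ji})$ with $a_{ji}\ge0$ and $\sum_ja_{ji}=1$. Given $d$, let a level $h$ increase from $0$ and set
\[
Q_i=\min\{d_i,hp_i\},\qquad Q_j=\sum_ia_{ji}Q_i .
\]
Stop as soon as $Q_j=d_j$ for some $j$, or $Q_i=d_i$ for all $i$. The resulting vector is the flux $q(d)$ of $\PRS$. The steps of the recursion in \cite[Section 3]{DGP} are the linear pieces of this path.

\begin{definition}
A vector $Q$ is a \emph{bottleneck allocation} for $d$ if $0\le Q\le d$, $Q_j=\sum_ia_{ji}Q_i$ for all $j$, and for every $i$ with $Q_i<d_i$ there is a road $j$ such that
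\[
Q_j=d_j,\qquad a_{ji}>0,\qquad Q_k/p_k\le Q_i/p_i\quad\text{whenever }a_{jk}>0 .
\]
\end{definition}

If all $a_{ji}$ are positive, $\PRS$ selects a bottleneck allocation: take for $j$ the road that stopped the process. We use nothing else about $\PRS$.

\section{Existence for Cauchy problems}\label{sec:ex}

For an equilibrium $e$, define
\[
\Gamma(e)=\sum_iq_i(e),\qquad
\bar h(e)=\max\Big\{h:\ hp_i\le e_i\ \ \forall i,\quad h\sum_ia_{ji}p_i\le e_j\ \ \forall j\Big\}.
\]
Both lie in $[0,nM]$.

Let $Q=q(e)$. An \emph{interaction} is the arrival at $J$, along a road $l$, of a wave followed by a state $\rho\le\rc$ with flux $y$. Such a wave has positive speed in two cases: it is \emph{decreasing} if $y<Q_l$, and \emph{increasing} if $Q_l=e_l<y$. Let $d$ and $\widetilde Q$ be the vectors $e$ and $Q$ with the $l$-th entry replaced by $y$. The new equilibrium is $e^+=\bar d$, with flux $Q^+=q(d)$. Writing $\Delta$ for the change across the interaction, we have
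\[
\Delta\TV_f=|Q^+-\widetilde Q|-|y-Q_l| .
\]
The other two properties of \cite{DGP} ask for a constant $C\ge1$ such that:
\begin{itemize}
\item[\bf(P2)] Every interaction satisfies
\[
\Delta\TV_f\le C\min\{|y-Q_l|,\ |\Delta\Gamma|+|\Delta\bar h|\},\qquad \Delta\bar h\le C|y-Q_l| .
\]
\item[\bf(P3)] Every decreasing interaction satisfies $\Delta\Gamma\le C|\Delta\bar h|$ and $\Delta\bar h\le0$.
\end{itemize}
We use them only through one consequence. Let $R=\sum_k(\widetilde Q_k-Q_k^+)^+$ be the total drop in flux imposed by the junction.
\begin{itemize}
\item[\bf(L)] There are a bounded function $\Phi$ on the equilibria and a constant $K$ such that every interaction satisfies
\[
R+\Delta\Phi\le K(y-Q_l)^+ .
\]
\end{itemize}

\begin{theorem}\label{th:main}
Let $\RS$ satisfy {\rm(P1)--(P3)}, or more generally {\rm(P1)} and {\rm(L)}. Let the initial data have bounded variation.
\begin{itemize}
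\item[\rm(a)] There is a weak solution at $J$ that obeys $\RS$ and has $\TV_f\in L^\infty(0,+\infty)$.
\item[\rm(b)] There is a BV weak solution at $J$. The solution in {\rm(a)} is one if $f'(\rc-)>0>f'(\rc+)$, or if $f\in C^2([0,1])$ and $f''<0$.
\end{itemize}
\end{theorem}

The first sentence of (b) is \cite[Theorem 4.1]{DGP}. We prove (a) after three auxiliary results, and (b) in Section \ref{sec:BV}.

\begin{lemma}\label{lem:L}
{\rm(P2)} and {\rm(P3)} imply {\rm(L)}, with $\Phi=(1+C)\Gamma+(2C^2+C)\bar h$.
\end{lemma}

\begin{proof}
By conservation, $\sum_k(Q_k^+-\widetilde Q_k)=2\Delta\Gamma-(y-Q_l)$. Hence
\[
R+\Delta\Gamma=\tfrac12\Delta\TV_f+(y-Q_l)^+ .
\]
For an increasing wave, (P2) bounds both $R+\Delta\Gamma$ and $\Delta\bar h$ by a multiple of $y-Q_l$. This gives (L), since $R\ge0$. For a decreasing wave, (P3) gives $|\Delta\bar h|=-\Delta\bar h$ and $|\Delta\Gamma|\le-\Delta\Gamma-2C\Delta\bar h$. Inserting these into $R+\Delta\Gamma\le C(|\Delta\Gamma|+|\Delta\bar h|)$ yields $R+\Delta\Phi\le0$.
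\end{proof}

The next result replaces a road by a queue $z$ with arrival rate $\alpha$ and outflow $Q$.

\begin{prop}\label{prop:road}
For each $\rho_0:\,]-\infty,0]\to[0,1]$ of bounded variation there is a function $\alpha:[0,+\infty[\,\to[0,M]$ of bounded variation with the following property. Let $Q:[0,+\infty[\,\to[0,M]$ be measurable and such that
\begin{equation}\label{eq:adm}
z(t):=\int_0^t(\alpha-Q)\ge0\ \text{ for all }t,\qquad
\NV(Q)\le K_0\ \text{ on every interval where }z>0 .
\end{equation}
Then there is an entropy solution $\rho\in C([0,+\infty[;L^1_{loc}(]-\infty,0]))$ with datum $\rho_0$ such that $\TV f(\rho(t,\cdot))$ is essentially bounded. For a.e.\ $t$ its trace exists, has flux $Q(t)$, and has demand $M$ if $z(t)>0$ and $Q(t)$ if $z(t)=0$.
\end{prop}

\begin{proof}
\emph{Step 1: the arrival rate.} Extend $\rho_0$ by $0$ for $x>0$ and put $N_0(y)=\int_y^0\rho_0$. Let $\bar N$ and $\bar\rho$ be given by Theorem \ref{th:line}, and define $\alpha(t)=\partial_t\bar N(t,0)\in[0,M]$. Comparison with $-\partial_xc$, the solution with datum $\mathbf 1_{x<0}$, shows that
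\[
\bar\rho\le\rc\ \text{ for }x>0,\qquad \bar\rho(t,0-)\le\rc .
\]
Apply Kato's inequality to $\bar\rho(t+h,x)$ and $\bar\rho(t,x)$, with a weight that equals $1$ for $x<0$ and decreases linearly to $0$ on $[0,\varepsilon]$. Since $f$ is increasing on $[0,\rc]$, we get
\[
\frac1\varepsilon\int_0^\varepsilon\!\!\int_0^\infty|f(\bar\rho(t+h,x))-f(\bar\rho(t,x))|\,dt\,dx
\le\|\bar\rho(h)-\bar\rho(0)\|_{L^1}\le Lh\,\TV\bar\rho(0).
\]
So the functions $\frac1\varepsilon\int_0^\varepsilon\partial_t\bar N(\cdot,x)\,dx$ have variation at most $L\,\TV\bar\rho(0)$. They converge weakly to $\alpha$, which therefore has the same bound.

\emph{Step 2: the solution.} Let $V(t)=\int_0^tQ=\bar N(t,0)-z(t)$. Call \emph{sources} the points $S=(0,y)$ with $y\le0$, carrying the value $g(S)=N_0(y)$, and the points $S=(s,0)$ with $s>0$, carrying the value $g(S)=V(s)$. For $X=(t,x)$ with $x\le0$, define
\[
N(X)=\min\{g(S)+c(X-S):\ S\text{ a source with time at most }t\}.
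\]
The initial sources alone give $\bar N(X)$. The function $N$ is Lipschitz, $\rho:=-\partial_xN$ takes values in $[0,1]$, and $N(0,\cdot)=N_0$. Also $N(t,0)=V(t)$, because $z\ge0$ and $Q\le M$.

For $0\le\tau\le t$ and $x<-L(t-\tau)$, we claim that
\[
N(t,x)=\min_{y\le0}\{N(\tau,y)+c(t-\tau,x-y)\}.
\]
Subadditivity gives ``$\le$''. For ``$\ge$'', take an optimal source $S$ for $X$. If its time is at most $\tau$, cut the segment $[S,X]$ at time $\tau$. If $S=(s,0)$ with $s>\tau$, then $N(t,x)=V(s)+|x|\ge V(\tau)+|x|$, and $y=0$ works.

The right-hand side is the formula of Theorem \ref{th:line} for $N(\tau,\cdot)$, extended by a constant. The interiors of these regions cover $\{t>0,\ x<0\}$. Hence $\rho$ is an entropy solution with datum $\rho_0$, it is continuous in time with values in $L^1_{loc}$, and $\partial_tN=f(\rho)$ a.e.

\emph{Step 3: its structure.} We use the usual exchange rule. If $S,S'$ are optimal for $X,X'$ and the segments $[S,X]$, $[S',X']$ meet, then $S'$ is optimal for $X$ and $S$ for $X'$. Indeed, splitting both segments at a common point gives
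\[
c(X-S')+c(X'-S)\le c(X-S)+c(X'-S').
\]

Fix $t$ such that, for a.e.\ $x$, $N$ is differentiable at $(t,x)$ with $\partial_tN=f(\rho)$. Almost every $t$ qualifies. Let $t_0$ be the last zero of $z$ in $[0,t]$, and put
\[
E=\{x<0:\ N(t,x)<\bar N(t,x)\}.
\]
Some initial source is optimal for $(t_0,0)$, and its segment meets every segment from $(s,0)$ to $(t,x)$ with $s\le t_0$. By the exchange rule, for $x\in E$ all optimal sources are of the form $(s,0)$ with $t_0<s\le t$.

If $z(t)=0$, it follows that $E$ is empty. Then $\rho(t,\cdot)=\bar\rho(t,\cdot)$ has bounded variation and trace at most $\rc$.

Suppose $z(t)>0$, so that $E$ contains all $x<0$ close to $0$. For $x\in E$, let $s(x)$ be the largest optimal $s$. If $x<x'<0$, the segment from $(s(x),0)$ to $(t,x)$ meets the segment from any earlier source to $(t,x')$. By the exchange rule, $E$ is an interval $]\xi,0[$ and $s(\cdot)$ is nondecreasing. Here $\xi\ge-Lt$, since for $x\le-Lt$ no source $(s,0)$ improves on $(0,0)$. To the left of $\xi$ we have $\rho=\bar\rho$.

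Let $x\in E$ be a point of differentiability as above, and let $s=s(x)$. For small $h$ of either sign,
\[
N(t,x+h)\le V(s)+c(t-s,x+h),\qquad N(t+h,x)\le V(s+h)+c(t-s,x),
\]
with equality at $h=0$. The first inequality makes $-\rho(t,x)$ a subgradient of $c(t-s,\cdot)$ at $x$. The second bounds $\partial_tN$ from both sides. Thus
\begin{equation}\label{eq:char}
\rho(t,x)\ \text{ maximizes }\ r\mapsto(t-s)f(r)+|x|r,\qquad Q(s-)\le f(\rho(t,x))\le Q(s+).
\end{equation}
In particular $\rho\ge\rc$ on $E$.

Take two such points $x<x'$. If $s(x)=s(x')$, the first part of \eqref{eq:char} gives $\rho(t,x)\ge\rho(t,x')$, so the flux does not decrease from $x$ to $x'$. Otherwise, by the second part, it decreases by at most the negative variation of $Q$ on $]s(x),s(x')[$. Therefore $\NV f(\rho(t,\cdot))\le K_0$ on $E$, and
\[
\TV f(\rho(t,\cdot))\le L\,\TV\bar\rho(0)+2K_0+2M .
\]
As $f$ is injective on $[\rc,1]$, the trace $\rho(t,0-)$ exists and is at least $\rc$.

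Finally, the averages $\frac1\varepsilon\int_{-\varepsilon}^0N(t,x)\,dx$ converge uniformly to $V(t)$, and their time derivatives converge boundedly a.e.\ to $f(\rho(t,0-))$. Hence $f(\rho(t,0-))=Q(t)$ a.e.
\end{proof}

It remains to couple the queues through the solver.

\begin{prop}\label{prop:queue}
Assume {\rm(P1)} and {\rm(L)}, and let $\alpha_1,\dots,\alpha_{n+m}:[0,+\infty[\,\to[0,M]$ have bounded variation. Then there are outflows $Q_l$ satisfying \eqref{eq:adm} such that $(d(t),Q(t))\in\overline\G$ for a.e.\ $t$, where $d_l=M$ if $z_l>0$ and $d_l=Q_l$ if $z_l=0$.
\end{prop}

\begin{proof}
\emph{Step 1: piecewise constant arrivals.} Suppose first that the $\alpha_l$ are right-continuous step functions with finitely many jumps. We evolve the queues $z$ together with an equilibrium $e$, starting from $z=0$ and $e=(M,\dots,M)$. Put $Q=q(e)$, and call road $l$ \emph{unsettled} if $z_l=0$ and $\alpha_l\notin[Q_l,e_l]$. The rules are:
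\begin{itemize}
\item While some road $l$ is unsettled, perform instantly the interaction on that road with $y=\alpha_l$.
\item When no road is unsettled, let $\dot z=\alpha-Q$ until $\alpha$ jumps or a queue empties.
\end{itemize}
These rules keep $z\ge0$. An entry $e_l$ can fall below $M$ only through a wave on road $l$, and a settled road with $z_l=0$ and $e_l<M$ has $\dot z_l=0$. Hence
\begin{equation}\label{eq:inv}
e_l<M\quad\Longrightarrow\quad z_l=0,\ \text{ and $e_l$ is the value $y$ of the last wave on road $l$.}
\end{equation}
So for an increasing wave, $y-Q_l$ is the increment of $\alpha_l$ since the previous wave on that road. There are thus finitely many increasing waves, and summing (L) over the interactions gives
\begin{equation}\label{eq:sumR}
\sum R\le K_0:=\osc\Phi+K\sum_l\TV\alpha_l .
\end{equation}

The total number of interactions is finite too. Otherwise, since $e$ takes finitely many values by \eqref{eq:inv}, some equilibrium would recur after the last increasing wave. Summing (L) along this cycle gives $R=0$ at each step. But a decreasing interaction with $R=0$ has $\widetilde Q\le Q^+\le d$. It therefore lowers $e_l$ to $y$ and leaves the other entries of $e$ unchanged, so no cycle is possible. A queue that empties at a continuity point of $\alpha$ causes an interaction, so the evolution is defined for all times.

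At an interaction we have $Q_k^+\ge\widetilde Q_k-R$. Here $\widetilde Q_k=Q_k$, except on the road carrying the wave, where $z_k=0$ and $\widetilde Q_k=\alpha_k$. By \eqref{eq:sumR}, every $Q_k$ satisfies \eqref{eq:adm}, and
\begin{equation}\label{eq:min}
\NV\big(\min\{Q_k,\alpha_k\}\big)\le K_0+\TV\alpha_k .
\end{equation}

\emph{Step 2: the limit.} Approximate $\alpha$ a.e.\ by step functions $\alpha^\nu$ of no larger variation, and let $e^\nu,Q^\nu,z^\nu$ be given by Step 1. Along a subsequence, $Q^\nu\rightharpoonup Q$ weakly$^*$, and $z^\nu\to z=\int_0^\cdot(\alpha-Q)\ge0$ locally uniformly. By \eqref{eq:min} and Helly's theorem, we may also assume that $\min\{Q_l^\nu,\alpha_l^\nu\}\to\beta_l$ a.e.

We claim that $Q_l^\nu\to Q_l$ in $L^1_{loc}$. On compact intervals where $z_l>0$ this follows from \eqref{eq:adm} and Helly's theorem, which also give \eqref{eq:adm} for $Q_l$. On $\{\beta_l<\alpha_l\}$ we have $Q_l^\nu\to\beta_l$ a.e. On the remaining set $\{z_l=0,\ \beta_l=\alpha_l\}$ we have $Q_l=\alpha_l$ a.e., so $(Q_l-Q_l^\nu)^+\to0$ a.e. Together with weak convergence, this proves the claim.

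Pass to a subsequence with $Q^\nu(t)\to Q(t)$ for a.e.\ $t$, and fix such a time. Put $d_l^\nu=M$ if $z_l(t)>0$, and $d_l^\nu=Q_l^\nu(t)$ otherwise. By \eqref{eq:inv}, $Q^\nu(t)\le d^\nu\le e^\nu(t)$ for large $\nu$. So the pairs $(d^\nu,Q^\nu(t))$ lie in $\G$, and they converge to $(d(t),Q(t))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(a)]
By Lemma \ref{lem:L} we may assume (L). Take the arrival rates $\alpha_l$ from Proposition \ref{prop:road}, the outflows $Q_l$ from Proposition \ref{prop:queue}, and the corresponding solutions $\rho_l$ from Proposition \ref{prop:road}. The traces have demands $d(t)$ and fluxes $Q(t)$, and this pair lies in $\overline\G$. By \eqref{eq:q}, $\sum_iQ_i=\sum_jQ_j$ on $\overline\G$.
\end{proof}

\begin{prop}\label{prop:PRS}
Let $a_{ji}>0$ for all $i,j$. For all $n$ and $m$, $\PRS$ is a continuous invariant Riemann solver satisfying {\rm(P1)} and {\rm(L)}. If $n\le2$, it also satisfies {\rm(P2)} and {\rm(P3)}.
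\end{prop}

This contains \cite[Proposition 4.2]{DGP} and is proved in the Appendix. With Theorem \ref{th:main} it gives:

\begin{corollary}\label{cor:PRS}
Let $a_{ji}>0$ for all $i,j$, with $n$ and $m$ arbitrary. For all initial data of bounded variation there is a weak solution at $J$ whose traces are an equilibrium of $\PRS$ for a.e.\ $t$.
\end{corollary}

\section{Softer priorities}\label{sec:SPRS}

The solver $\SPRS$ of \cite[Section 5]{DGP} allows zeros in $A$. It raises the level $h$ as before. When an outgoing road $j$ reaches $Q_j=d_j$, it freezes only the incoming roads with $a_{ji}>0$ and continues with the others.

A road that ends below its demand was frozen by some $j$, and no road feeding $j$ was frozen at a higher level. So $\SPRS$ selects a bottleneck allocation for every $A$. The Appendix uses only this fact. Hence Proposition \ref{prop:PRS} and Corollary \ref{cor:PRS} hold for $\SPRS$ with no positivity assumption.

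\section{Total variation of the density}\label{sec:BV}

\begin{proof}[Proof of Theorem \ref{th:main}(b)]
In Proposition \ref{prop:road}, $\rho(t,\cdot)$ has bounded variation outside $E=\,]\xi,0[$. On $E$ we have $\rho=\psi(f(\rho))$, where $\psi$ is the inverse of $f$ on $[\rc,1]$.

The choice $Q=0$ on every road satisfies \eqref{eq:adm} and conserves the flux. By \eqref{eq:char} it gives $\rho=1$ on $E$. This proves the first assertion.

Now consider the solution in (a). If $f'(\rc\pm)\ne0$, then $\psi$ is Lipschitz on every road and we are done.

Let $f\in C^2$ with $f''<0$. It suffices to bound the variation of $w=-f'(\rho(t,\cdot))\ge0$ on $E$. By \eqref{eq:char},
\[
w(x)=\min\Big\{\frac{|x|}{t-s(x)},\ |f'(1)|\Big\}.
\]
So $w/|x|$ is nondecreasing, and the negative variation of $w$ on any subinterval is at most the integral of $w/|x|$ over it. In particular $w$ has bounded variation away from $x=0$.

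If $Q(t)<M$, then $\psi$ is Lipschitz near $Q(t)$, which settles a neighbourhood of $x=0$. Suppose $Q(t)=M$. We may assume that $Q$ is differentiable at $t$, since it has locally bounded variation on $\{z>0\}$. Then \eqref{eq:char} gives, with constants depending on $t$,
\[
w^2\le C_1\big(M-f(\rho)\big)\le C_1\big(M-Q(s-)\big)\le C_2(t-s).
\]
Since $(t-s)w\le|x|$, we get $w^3\le C_2|x|$. Thus $w/|x|$ is integrable on $E$.
\end{proof}

Under (H) alone, (a) and (b) cannot always be satisfied by the same solution. A related blow-up of the variation is known for discontinuous fluxes \cite{ADGG}.

\begin{example}
For $k\ge1$ let $r_k=\frac12-2^{-k-1}$ and $t_k=1-2^{1-k}$. Let $f$ be symmetric about $\rc=\frac12$, with slope $1$ on $[0,r_1]$ and slope $2^{-k}$ on $[r_k,r_{k+1}]$. Then (H) holds and $M=\frac13$.

On $[t_k,t_{k+1}]$, let $b$ be a Lipschitz path in $[r_k,r_{k+1}]$ from $r_k$ to $r_{k+1}$, with variation between $1$ and $2$. Put $b=\frac12$ for $t\ge1$. Then $f(b)$ has bounded variation.

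Consider $\PRS$ with $n=2$ and $m=1$, in the original variables. Take the data $\rho_{1,0}(x)=\rho_{2,0}(x)=\frac12f(b(-x))$ and $\rho_{3,0}=r_1$. A solution obeying $\PRS$ is obtained as follows. On the incoming roads the data are translated with speed $1$. On road $3$, the value $b(s)$ with $s\in[t_k,t_{k+1}]$ travels along the line $x=2^{-k}(t-s)$, and the density is constant between consecutive bundles of lines. The bundles never overlap, so $\TV\rho_3(t,\cdot)=\infty$ for all $t\ge1$.

No other solution $u$ obeys $\PRS$. At the traces, let $\sigma_l=\sgn(u_l-\rho_l)$ and $D_l=f(u_l)-f(\rho_l)$, so that $D_3=D_1+D_2$. By Kato's inequality, the $L^1$ distance between $u$ and $\rho$ grows at rate at most $\sigma_3D_3-\sigma_1D_1-\sigma_2D_2$. If $u_1,u_2<\rc$, then $\sigma_iD_i=|D_i|$ for $i=1,2$. Otherwise road $3$ is saturated, so $u_3\ge\rc\ge\rho_3$ and $\sigma_3D_3=D_3$, while $\sigma_iD_i\ge D_i$. In both cases the rate is nonpositive, and $u=\rho$.
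\end{example}

\section{Appendix: Proof of Proposition \ref{prop:PRS}}

Put $\kappa=1/\min\{a_{ji}p_i:\ a_{ji}>0\}$. Define weights $w_1>\dots>w_n=2$ by the downward recursion $w_k=2+\kappa\sum_{i>k}(w_i+2)$, and let
\[
\Phi(Q)=\min_\pi\sum_{k=1}^nw_k\,\frac{Q_{\pi(k)}}{p_{\pi(k)}},
\]
where $\pi$ runs over the permutations of the incoming roads. The minimum is attained when the ratios $Q_i/p_i$ are listed in increasing order.

\begin{lemma}\label{lem:sharp}
Let $Q$ be a bottleneck allocation for $d$, and let $Q'$ satisfy $Q_j'=\sum_ia_{ji}Q_i'$ for all $j$. Put
\[
\eta=\sum_{l:\,Q_l=d_l}(Q_l'-Q_l)^+,\qquad \delta_i=\frac{Q_i'-Q_i}{p_i}.
\]
Number the incoming roads by increasing $Q_i/p_i$, breaking ties by increasing $\delta_i$. Then, with $C_0=\kappa\sum_i(w_i+2)$,
\begin{gather}
\delta_i^+\le\kappa\Big(\eta+\sum_{k<i}\delta_k^-\Big)\quad\text{for all }i,\label{eq:rec}\\
|Q'-Q|+\Phi(Q')-\Phi(Q)\le C_0\,\eta.\label{eq:sharp}
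\end{gather}
\end{lemma}

\begin{proof}
Suppose $\delta_i>0$. If $Q_i=d_i$, then $p_i\delta_i\le\eta$. Otherwise let $j$ be a bottleneck of $i$. Then $\sum_ka_{jk}p_k\delta_k=Q_j'-Q_j\le\eta$. Every negative term of this sum has $Q_k/p_k\le Q_i/p_i$ and $\delta_k<\delta_i$, hence $k<i$. This proves \eqref{eq:rec}.

Next, $|Q'-Q|\le2\sum_i|\delta_i|$. Our numbering attains the minimum in $\Phi(Q)$, so $\Phi(Q')-\Phi(Q)\le\sum_iw_i\delta_i$. The left-hand side of \eqref{eq:sharp} is therefore at most
\[
\sum_i(w_i+2)\delta_i^+-\sum_k(w_k-2)\delta_k^- .
\]
After inserting \eqref{eq:rec}, the terms in $\delta_k^-$ cancel by the choice of the weights.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:PRS}]
Let $Q,Q'$ be bottleneck allocations for $d,d'$. Adding \eqref{eq:sharp} to the same inequality with the roles exchanged gives
\begin{equation}\label{eq:lip}
2|Q-Q'|\le C_0|d-d'| .
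\end{equation}
So bottleneck allocations are unique and $q$ is Lipschitz. By definition, $Q=q(d)$ remains a bottleneck allocation for any $d'\ge Q$ that agrees with $d$ wherever $Q_l=d_l$. This gives both $q(\bar d)=q(d)$ and invariance. Thus \eqref{eq:q} and (P1) hold.

For an interaction, apply \eqref{eq:sharp} to $Q=q(e)$ and $Q'=Q^+$. Then $\eta\le(y-Q_l)^+$. Since $R\le|Q^+-Q|+(y-Q_l)^+$, we obtain (L) with the function $\Phi(q(e))$ and $K=C_0+1$.

It remains to prove (P2) and (P3) for $n\le2$. First,
\begin{equation}\label{eq:hbar}
\bar h(e)=\min_i\,q_i(e)/p_i .
\end{equation}
The inequality ``$\ge$'' follows from $q(e)\le e$. For ``$\le$'', use \eqref{eq:rec} with $Q_i'=\bar h(e)p_i$: then $\eta=0$, so $\delta_1\le0$.

By invariance, $Q$ is unchanged if $e_l$ is replaced by $Q_l$. So \eqref{eq:lip} gives $|Q^+-Q|\le C_0|y-Q_l|$. Since $\Delta\TV_f\le|Q^+-Q|$, this and \eqref{eq:hbar} give the two bounds of (P2) in terms of $|y-Q_l|$.

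Now apply \eqref{eq:rec} to the pair $(Q,Q^+)$ for a decreasing wave, and to $(Q^+,Q)$ for an increasing one. In both cases the second vector respects the demands of the first, so $\eta=0$. Hence $\delta_1\le0$ and $\delta_2\le\kappa|\delta_1|$, where $\delta_2$ is omitted if $n=1$. By \eqref{eq:hbar}, $\bar h$ drops by at least $|\delta_1|$ from the first vector to the second. For a decreasing wave this gives
\[
\Delta\bar h\le0,\qquad \Delta\Gamma=p_1\delta_1+p_2\delta_2\le\kappa|\Delta\bar h|,
\]
which is (P3). For either wave, $p_2|\delta_2|\le|\Delta\Gamma|+|\delta_1|$, so
\[
\Delta\TV_f\le|Q^+-Q|\le2\big(p_1|\delta_1|+p_2|\delta_2|\big)\le2|\Delta\Gamma|+4|\Delta\bar h| .
\]
This completes (P2).
\end{proof}

\end{document}
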